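# A short, computer-free proof of the Ludwig–Silverstein classification of tensor valuations on lattice polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig and Silverstein showed, using computer algebra, that the equivariant, translation covariant tensor valuations of rank at most eight on lattice polytopes are the linear combinations of the Ehrhart tensors. We give a short proof by hand. The two triangulations of a square impose a four-term identity on the value of a valuation at a unimodular simplex. In dimension three, this identity forces the value to vanish on more than eight hyperplanes, and all higher dimensions reduce to this case. The original planar statement is known to need a correction. We prove the corrected statement and also find all the valuations missing from the original one.

## 1. Introduction

### Notation

Let $n\ge2$. Identify $v\in\mathbb R^n$ with the linear form $v_1x_1+\dots+v_nx_n$, so that $e_i=x_i$. The space $\mathbb T^r$ of symmetric tensors of rank $r$ becomes the space of *forms* (real homogeneous polynomials) of degree $r$ in $x_1,\dots,x_n$. The symmetric product is the ordinary product, and a matrix $\phi$ acts by the substitution $x_i\mapsto\phi e_i$.

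A map $Z$ from the lattice polytopes in $\mathbb R^n$ to $\mathbb T^r$ is a *valuation* if $Z(\emptyset)=0$ and
$$Z(P)+Z(Q)=Z(P\cup Q)+Z(P\cap Q)$$
whenever all four sets are lattice polytopes. For a group $G\subseteq \mathrm{GL}_n(\mathbb Z)$, it is *$G$-equivariant* if $Z(\phi P)=\phi Z(P)$ for all $\phi\in G$. It is *translation covariant* if there are $\mathbb T^j$-valued maps $Z^j$ with
$$Z(P+v)=\sum_{j=0}^r Z^{r-j}(P)\frac{v^j}{j!}\qquad(v\in\mathbb Z^n).$$
Let $V_r=V_r(G)$ be the space of $G$-equivariant, translation covariant valuations with values in $\mathbb T^r$.

Put $L^r(P)=\frac1{r!}\sum_{v\in P\cap\mathbb Z^n}v^r$. By Pukhlikov and Khovanskii [10], $L^r(tP)$ is a polynomial of degree at most $n+r$ in the integer $t\ge0$. Its coefficients are the *Ehrhart tensors*:
$$L^r(tP)=\sum_{i=0}^{n+r}L^r_i(P)\,t^i .$$
Taking $t=0$ shows that $L^r_0=0$ for $r\ge1$.

### Results

**Theorem 1** (Ludwig–Silverstein [7, Theorems 3 and 4]). *Let $G=\mathrm{SL}_n(\mathbb Z)$ if $n\ge3$, and $G=\mathrm{GL}_2(\mathbb Z)$ if $n=2$. For $1\le r\le8$, the Ehrhart tensors $L^r_1,\dots,L^r_{n+r}$ form a basis of $V_r(G)$.*

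In [7] the theorem is also asserted for $\mathrm{SL}_2(\mathbb Z)$. Freyer, Ludwig and Rubey [6, §1] point out a mistake in the planar calculation, and state that the result is correct for the groups above. We settle the remaining case too.

For a lattice polygon $P$ and an integer $j$ with $1\le j<r/2$, put
$$E^r_j(P)=\sum_{(u,v)}\bigl(u^jv^{r-j}-u^{r-j}v^j\bigr),$$
where $(u,v)$ runs over the pairs of consecutive lattice points on the boundary of $P$, in counterclockwise order. Put $E^r_j(P)=0$ if $\dim P<2$.

**Theorem 2.** *For $n=2$ and $1\le r\le8$, the maps $L^r_1,\dots,L^r_{r+2}$ and $E^r_j$ $(1\le j<r/2)$ form a basis of $V_r(\mathrm{SL}_2(\mathbb Z))$.*

Thus the statement printed in [7] is false exactly when $n=2$ and $3\le r\le8$, and we prove it in every other case.

### Previous work and what is new

For $n\ge3$, the only proof I know is the original one [7]. It splits an arbitrary valuation into homogeneous components. It then uses McMullen's reciprocity theorem, a characterization of volume, the characterization of the discrete Steiner point [4], and a dissection of a prism. Its decisive step is a computer verification that certain linear systems have full rank. There is one system for each of the fifteen pairs $3\le n<r\le8$, and there are seven more for $n=3$.

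The later papers [6, 2, 3] go beyond rank eight, but only for $\mathrm{GL}_2(\mathbb Z)$. (Paper [6] also mentions a book chapter by McMullen on this question, which I have not seen.)

Our proof uses none of the tools just listed and no machine computation. The new ingredients are Lemma 4 and Proposition 5, two elementary statements about polynomials. To my knowledge Theorem 2 is also new.

The remaining steps adapt known ideas and are proved here in full:

- The reduction to unimodular simplices is due to Betke and Kneser [1].
- The use of the associated maps $Z^j$ and of Bernoulli numbers follows [8, 7].
- In the plane, the two triangulations of the square are used in [6, 2, 3], and the invariants of the triangle in [6].

Apart from the polynomiality needed to define $L^r_i$, we quote just one result on valuations, which [7] also uses.

**Inclusion–exclusion** (McMullen [9]). *If $P=P_1\cup\dots\cup P_m$, and $P$ and all nonempty sets $P_J=\bigcap_{j\in J}P_j$ are lattice polytopes, then every valuation satisfies $Z(P)=\sum_{J\ne\emptyset}(-1)^{|J|-1}Z(P_J)$.*

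## 2. A four-term identity

Call a form $F(y_1,\dots,y_m)$, with $m\ge3$, *admissible* if it is invariant under even permutations of its variables and
$$F(a,b,c,w)+F(a,c,d,w)=F(a,b,d,w)+F(b,c,d,w)\quad\text{whenever } a+c=b+d. \tag{1}$$
Here $w$ stands for the other $m-3$ variables. Call $F$ *shift-invariant* if it is unchanged when the same number is added to all its variables.

We use two elementary facts. A nonzero form of degree $r$ vanishes on at most $r$ hyperplanes. A polynomial that is unchanged by the substitution $y\mapsto x+y$ does not involve $y$, since for $x\neq 0$ it is periodic in $y$.

**Lemma 3.** *An admissible, shift-invariant form of positive even degree in three variables is zero.*

*Proof.* Let $a+c=b+d$. The reflection $t\mapsto a+c-t$ swaps $a$ with $c$ and $b$ with $d$. Applying it to all variables preserves $F$. Together with cyclic symmetry, this gives $F(a,b,c)=F(a,c,d)$ and $F(a,b,d)=F(b,c,d)$.

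So (1) reads $F(a,b,c)=F(a,b,d)$, and in particular $F(0,x,x+y)=F(0,x,y)$. Hence $F$ does not involve its third variable. By cyclic symmetry it is constant, and so it is zero. ∎

**Lemma 4.** *An admissible, shift-invariant form of degree $1\le r\le8$ in four variables is zero.*

*Proof.* All odd permutations of the variables turn $F$ into the same form $F^*$. Exchanging $b$ and $d$ in (1) shows that $F^*$ is admissible. Passing to $F\pm F^*$, we may assume that $F$ is alternating or symmetric.

*Alternating case.* The form $F$ vanishes on the six hyperplanes $y_i=y_j$. Putting $w=a$ in (1) kills three terms and leaves $F(b,c,d,a)=0$. So $F$ also vanishes on the three hyperplanes $y_i+y_j=y_k+y_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Since $9>r$, we get $F=0$.

*Symmetric case.* Put
$$g(x,y)=F(0,0,x,y),\qquad p(x,y)=F(0,x,y,x+y),\qquad q(x,y)=F(-x,0,x,y).$$
The forms $g$ and $p$ are symmetric, and $q$ is even in $x$. A shift by $-x$ shows that $p$ is even in $x$, and hence in each variable.

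Substituting $(0,x,x+y,y,0)$ and $(-x,0,x,0,y)$ for $(a,b,c,d,w)$ in (1) gives
$$p(x,y)=g(x,x+y)+g(y,x+y)-g(x,y),\qquad 2q(x,y)=g(x,y)+g(-x,y).$$
Their sum $s=p+2q$ is therefore
$$s(x,y)=g(x,x+y)+g(y,x+y)+g(-x,y).$$
The substitution $(x,y)\mapsto(-x,x+y)$ permutes these three terms. Since $s$ is even in $x$, it follows that $s(x,x+y)=s(x,y)$. Thus $s=\gamma x^r$ for a constant $\gamma$.

If $r$ is odd, then $\gamma=0$ because $s$ is even in $x$. If $r$ is even, then
$$\gamma=s(1,0)=g(1,1)+2g(0,1)=s(0,1)=0 .$$
So $p=-2q$. In particular, $q$ is symmetric and even in each variable.

Now use shifts to read each of three values of $F$ in two ways:
$$\begin{aligned}
F(0,1,2,3)&=q(1,2)=p(1,2),\\
F(0,1,2,4)&=q(1,3)=q(2,-1),\\
F(0,1,1,2)&=q(1,0)=p(1,1).
\end{aligned}$$
The first line gives $q(1,2)=0$, and the second then gives $q(1,3)=0$. By its symmetries, $q$ vanishes on eight lines. Since $r\le 8$,
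$$q=\kappa\,(4x^2-y^2)(x^2-4y^2)(9x^2-y^2)(x^2-9y^2)$$
for a constant $\kappa$. The third line says $36\kappa=-2\cdot576\,\kappa$, so $q=0$.

Hence $F$ vanishes on the twelve hyperplanes $y_i+y_j=2y_k$ with $i,j,k$ distinct. Since $12>r$, we get $F=0$. ∎

Let $h_r$ be the sum of all monomials of degree $r$ in the variables at hand.

**Proposition 5.** *For $m\ge4$ and $0\le r\le8$, every admissible form $F$ of degree $r$ in $m$ variables is a multiple of $h_r$. If moreover $F$ is shift-invariant and $r\ge1$, then $F=0$.*

*Proof.* First, $h_r$ is admissible. Indeed, substitute $\sum_r h_rt^r=\prod_i(1-ty_i)^{-1}$ into (1) and clear denominators. The result is
$$(1-td)+(1-tb)=(1-tc)+(1-ta),$$
which holds when $a+c=b+d$.

We prove the first assertion by induction on $m+r$. The case $r=0$ is trivial, so let $r\ge1$. Shifts preserve the condition $a+c=b+d$, so the operator $\partial=\sum_i\partial/\partial y_i$ preserves admissibility. By induction, $\partial F$ is a multiple of $h_{r-1}$. Also $\partial h_r=(m+r-1)h_{r-1}$. After subtracting a multiple of $h_r$, we may thus assume that $\partial F=0$, that is, $F$ is shift-invariant.

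If $m=4$, then $F=0$ by Lemma 4. If $m\ge5$, then $F(y_1,\dots,y_{m-1},0)$ is admissible, so by induction it equals $\gamma\,h_r(y_1,\dots,y_{m-1})$ for a constant $\gamma$. An even permutation and a shift give
$$\gamma=F(1,0,\dots,0)=F(0,\dots,0,1)=F(-1,\dots,-1,0)=(-1)^r\binom{m+r-2}{r}\gamma .$$
The binomial coefficient exceeds $1$. So $\gamma=0$, and $F=0$ by shift invariance.

The second assertion follows because $h_r(1,\dots,1)\ne h_r(0,\dots,0)$ for $r\ge1$. ∎

## 3. Translation invariant valuations

From now on, $G$ is $\mathrm{SL}_n(\mathbb Z)$ with $n\ge2$, or $\mathrm{GL}_2(\mathbb Z)$. Square brackets denote convex hulls, and $T_k=[0,e_1,\dots,e_k]$.

The *normalized volume* of a lattice simplex $[v_0,\dots,v_k]$ is the index of the group generated by the $v_i-v_0$ in the lattice of integer vectors parallel to the simplex. The simplex is *unimodular* if this index is $1$.

**Lemma 6** (Betke–Kneser [1]). *A valuation $Z$ that vanishes on all unimodular simplices is zero.*

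*Proof.* We use induction on the dimension. Suppose that $Z$ vanishes on lattice polytopes of dimension less than $k$. By inclusion–exclusion, its value on a $k$-polytope is the sum of its values on the $k$-simplices of any lattice triangulation. So it suffices to treat a simplex $S=[v_0,\dots,v_k]$, which we do by induction on its normalized volume $N$.

If $N>1$, there is a lattice point $u=\sum\lambda_iv_i$ with $\sum\lambda_i=1$ and with the $\lambda_i$ not all integers. Replace each $\lambda_i$ by its fractional part. These parts sum to an integer $l\ge1$, and more than $l$ of them are nonzero. Subtract $1$ from $l-1$ of the nonzero ones. In total we have changed the $\lambda_i$ by integers with sum zero. So we may assume that $|\lambda_i|<1$ for all $i$.

For $\lambda_i\ne0$, let $S_i$ be $S$ with $v_i$ replaced by $u$. Its normalized volume is $|\lambda_i|N<N$, so $Z(S_i)=0$. The two triangulations of the $k+2$ points $u,v_0,\dots,v_k$ (see [5, §2.4]) are
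$$\{S_i:\lambda_i>0\}\qquad\text{and}\qquad\{S\}\cup\{S_i:\lambda_i<0\}.$$
Comparing them gives $Z(S)=0$. ∎

Let $I_r\subseteq V_r$ be the subspace of translation invariant valuations.

**Proposition 7.** *We have $I_1=0$. For $2\le r\le8$ we have $\dim I_r\le1$, except that for $G=\mathrm{SL}_2(\mathbb Z)$ and $r\in\{3,5,7\}$ the bound is $\dim I_r\le2$.*

*Proof.* Let $Z\in I_r$ with $1\le r\le8$.

*Step 1: values on unimodular simplices.* For $j>k$ and $i\ne j$, the shear $e_j\mapsto e_j+e_i$ fixes $T_k$. So $Z(T_k)$ involves only $x_1,\dots,x_k$. In particular, $Z(T_0)=0$. Define the shift-invariant forms
$$F_k(y_0,\dots,y_k)=Z(T_k)(y_1-y_0,\dots,y_k-y_0)\qquad(0\le k\le n).$$
Regard lattice points as linear forms. By equivariance and translation invariance,
$$Z([v_0,\dots,v_k])=F_k(v_0,\dots,v_k) \tag{2}$$
whenever some $\phi\in G$ satisfies $\phi e_i=v_i-v_0$ for $1\le i\le k$.

If $k<n$ or $G=\mathrm{GL}_2(\mathbb Z)$, this condition holds for every ordering of the vertices of a unimodular simplex. Otherwise it holds for the positively oriented orderings. Reordering the vertices of $T_k$ in (2), and using shift invariance, shows that $F_k$ is invariant under even permutations. It also shows that $F_k$ is symmetric if $k<n$ or $G=\mathrm{GL}_2(\mathbb Z)$.

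*Step 2: if $k\ge2$ and $F_{k-1}=0$, then $F_k$ is admissible.* Take the square with vertices $(a,b,c,d)=(0,e_1,e_1+e_2,e_2)$, and let $w=(e_3,\dots,e_k)$. The two diagonals of the square give
$$[a,b,c,w]\cup[a,c,d,w]=[a,b,c,d,w]=[a,b,d,w]\cup[b,c,d,w].$$
The intersections $[a,c,w]$ and $[b,d,w]$ are unimodular $(k-1)$-simplices, so $Z$ vanishes on them. In each of the four ordered $k$-simplices, the edges from the first vertex form a basis of $\mathbb Z^k$ with determinant $1$. So (2) and the valuation property give (1) for $F_k$ with $a=0$. Shift invariance gives (1) in general.

*Step 3: counting.* If $F_1=F_2=0$, then Step 2 and Proposition 5 give $F_3=\dots=F_n=0$ in turn, and $Z=0$ by Lemma 6. So $Z$ is determined by $F_1$ and $F_2$. Moreover, $F_1$ is a multiple of $(y_1-y_0)^r$.

Let $r$ be even. If $F_1=0$, then $F_2=0$ by Step 2 and Lemma 3. Hence $\dim I_r\le1$.

Let $r$ be odd. Then $F_1=0$, because $F_1$ is symmetric. Let $A_j$ be the space of symmetric, shift-invariant forms of degree $j$ in three variables, with $A_j=0$ for $j<0$. Such a form is a polynomial in the elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$, and it is determined by its restriction to $\sigma_1=0$. Counting the monomials in $\sigma_2,\sigma_3$ gives
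$$A_1=0,\qquad \dim A_j\le1\quad\text{for } j=0,2,3,4,5,7.$$
If $G\ne\mathrm{SL}_2(\mathbb Z)$, then $F_2\in A_r$. If $G=\mathrm{SL}_2(\mathbb Z)$, then $F_2$ is the sum of a symmetric and an alternating shift-invariant form, so
$$F_2\in A_r+(y_0-y_1)(y_1-y_2)(y_2-y_0)\,A_{r-3}.$$
The stated bounds follow. ∎

## 4. Proofs of the theorems

### The upper bound

Let $r\ge1$. For $Z\in V_r$, put $DZ=Z^{r-1}$. Then $DZ(P)\,v$ is the coefficient of $t$ in the polynomial $t\mapsto Z(P+tv)$, $t\in\mathbb Z$. A nonzero linear form $v$ can be cancelled. So $DZ$ is well defined, depends linearly on $Z$, and is a $G$-equivariant valuation.

Expanding $Z(P+u+tv)$ in two ways and comparing the coefficients of $t$ gives
$$DZ(P+u)=\sum_{j=0}^{r-1}Z^{r-1-j}(P)\frac{u^j}{j!}\qquad(u\in\mathbb Z^n).$$
Thus $DZ\in V_{r-1}$. If $DZ=0$, the same identity shows that $Z^0,\dots,Z^{r-1}$ all vanish. Hence $D:V_r\to V_{r-1}$ has kernel $I_r$.

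By Lemma 6, an element of $V_0$ is determined by its values on $T_0,\dots,T_n$. Therefore
$$\dim V_r\le n+1+\sum_{j=1}^r\dim I_j. \tag{3}$$

### The Ehrhart tensors are independent elements of $V_r$

The map $L^r$ is a $\mathrm{GL}_n(\mathbb Z)$-equivariant valuation, and the binomial theorem gives
$$L^r(tP+tv)=\sum_{j=0}^r L^{r-j}(tP)\,\frac{t^jv^j}{j!}.$$
Comparing coefficients of $t^i$ shows that $L^r_i\in V_r$, and that $DL^r_i=L^{r-1}_{i-1}$ for $r,i\ge1$.

For $r\ge2$ we have $L^r_1\ne0$. Indeed, at $x_1=x_2=1$ the form $r!\,L^r(tT_2)$ takes the value $\sum_{j=0}^t(j+1)j^r$. By Faulhaber's formula, the coefficient of $t$ in this sum is $B_r+B_{r+1}$. Exactly one of these two Bernoulli numbers is nonzero.

The valuations $L^0_0,\dots,L^0_n$ are linearly independent, because $L^0(tT_k)=\binom{t+k}{k}$ has degree exactly $k$. They are the images under $D$ of $L^1_1,\dots,L^1_{n+1}$, which are therefore independent too. For $r\ge2$, the map $D$ kills the nonzero element $L^r_1$ and sends $L^r_2,\dots,L^r_{n+r}$ to $L^{r-1}_1,\dots,L^{r-1}_{n+r-1}$. By induction, $L^r_1,\dots,L^r_{n+r}$ are independent for every $r\ge1$.

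### Proof of Theorem 1

By (3) and Proposition 7,
$$\dim V_r\le(n+1)+(r-1)=n+r.$$
The $n+r$ independent Ehrhart tensors therefore form a basis. ∎

### Proof of Theorem 2

By (3) and Proposition 7,
$$\dim V_r\le r+2+\lfloor(r-1)/2\rfloor,$$
which is the number of maps listed. It remains to show that $E^r_j\in V_r$ and that the list is independent.

Let $[u,v]$ be a segment whose only lattice points are its two endpoints. Let $\varepsilon_P(u,v)$ be the jump of the indicator function of $P$ when we cross this segment from right to left at a generic point. This is a valuation in $P$, since the indicator function is. It equals $1$ if $(u,v)$ is a counterclockwise boundary step of a two-dimensional $P$, it equals $-1$ if $(v,u)$ is such a step, and it is $0$ otherwise. Hence
$$E^r_j(P)=\frac12\sum_{(u,v)}\varepsilon_P(u,v)\bigl(u^jv^{r-j}-u^{r-j}v^j\bigr),$$
summed over all such ordered pairs, is a valuation. It is equivariant because $\mathrm{SL}_2(\mathbb Z)$ preserves orientation. It is translation covariant by the binomial theorem.

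Finally, each $L^r_i(T_2)$ is symmetric in $x_1,x_2$, whereas the forms
$$E^r_j(T_2)=x_1^jx_2^{r-j}-x_1^{r-j}x_2^j\qquad(1\le j<r/2)$$
are antisymmetric and linearly independent. So a linear relation among the listed maps involves no $E^r_j$. It is then trivial, because the Ehrhart tensors are independent. ∎

## References

1. U. Betke and M. Kneser, *Zerlegungen und Bewertungen von Gitterpolytopen*, J. Reine Angew. Math. 358 (1985), 202–208.
2. K. J. Böröczky, M. Domokos, A. Freyer, C. Haberl, G. Harcos and J. Li, *Exponential valuations on lattice polygons*, arXiv:2411.09383.
3. K. J. Böröczky, M. Domokos, A. Freyer, C. Haberl and J. Li, *Exponential valuations on lattice polygons valued at formal power series*, arXiv:2510.04544.
4. K. J. Böröczky and M. Ludwig, *Minkowski valuations on lattice polytopes*, J. Eur. Math. Soc. 21 (2019), 163–197.
5. J. A. De Loera, J. Rambau and F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.
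6. A. Freyer, M. Ludwig and M. Rubey, *Unimodular valuations beyond Ehrhart*, arXiv:2407.07691.
7. M. Ludwig and L. Silverstein, *Tensor valuations on lattice polytopes*, Adv. Math. 319 (2017), 76–110; arXiv:1704.07177. Theorem numbers refer to the arXiv version.
8. P. McMullen, *Isometry covariant valuations on convex bodies*, Rend. Circ. Mat. Palermo (2) Suppl. 50 (1997), 259–271.
9. P. McMullen, *Valuations on lattice polytopes*, Adv. Math. 220 (2009), 303–323.
10. A. V. Pukhlikov and A. G. Khovanskii, *Finitely additive measures of virtual polyhedra*, St. Petersburg Math. J. 4 (1993), 337–356.
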